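\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\La}{\Lambda}
\newcommand{\ve}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\begin{document}
\title{On the periodicity of balanced configurations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

This paper asks whether a configuration of identical particles that is at rest under every radial pair force must be a crystal. For planar configurations with a smallest distance the answer is contained in \cite{PW}. We answer the question for separated configurations in every dimension, and in the plane we need no separation.

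We begin with some terminology. A nonempty set $\La\subset\RR^d$ is \emph{discrete} if it meets each ball in a finite set. It is \emph{separated} if its points are at mutual distance at least some $\delta>0$, and \emph{relatively dense} if $\dist(\cdot,\La)$ is bounded by some $L$. It is \emph{Delone} if it has both properties, and \emph{periodic} if it is a finite union of translates of a lattice of rank $d$. Balls $B(x,r)$ are open.

\begin{defn}
A discrete set $\La$ is \emph{balanced} if
\begin{equation}\label{bal}
\sum_{z\in\La,\ |z-x|=r}(z-x)=0\qquad\text{for all }x\in\La,\ r>0 .
\end{equation}
It is \emph{group-balanced} if, for each $x\in\La$, the isometries that preserve $\La$ and fix $x$ have no other common fixed point.
\end{defn}

The notion goes back to Leech's work on the sphere \cite{Le}. In measure theory, \eqref{bal} says that the counting measure of $\La$ is a \emph{symmetric measure}. Such measures arise as blow-ups of measures for which the Riesz transform has principal values \cite{Ma,MP}.

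Group-balanced sets are balanced. Cohn, Elkies, Kumar and Sch\"urmann conjectured that the converse is true in $\RR^2$ and false in all large dimensions \cite[Conjectures 5.1 and 5.2]{CEKS}. The closest earlier result is the following.

\begin{thm}[\cite{PW}]\label{pw}
A balanced subset of $\RR^2$ in which some pair of distinct points is at minimal distance is group-balanced.
\end{thm}

Pierson and Wellman obtain this by listing all such sets. They state that they believe, but cannot prove, that the hypothesis on the minimal distance is automatic. For $d\ge3$ we know of periodicity results only under symmetry assumptions, as for the locally antipodal sets of \cite{DM}. Our main result needs no symmetry.

\begin{thm}\label{main}
Let $\La$ be a separated balanced set that affinely spans $\RR^d$. Then $\La$ is periodic, and it is contained in a translate of a lattice.
\end{thm}

We also prove both conjectures of \cite{CEKS}.

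\begin{thm}\label{plane}
Every balanced subset of $\RR^2$ is separated and group-balanced.
\end{thm}

\begin{thm}\label{example}
For each $d\ge10$ there is a periodic balanced subset of $\RR^d$ that is not group-balanced.
\end{thm}

We do not know whether separation can be dropped from Theorem \ref{main} when $d\ge3$, and we do not treat particles of unequal masses.

Our starting point is the method of Preiss, Tolsa and Toro \cite{PTT}, which builds on \cite{KoP,Pr}. They expand a smoothed mass in its centre, obtaining a vector $b$ and a quadratic form $Q$. The identities satisfied by these moments, and by the trace of $Q$, control the support. They also show, by a blow-up argument, that closeness to the model is an open condition. For a balanced set $b$ vanishes. We use the moments first to prove that $\La$ is Delone, and then to prove that it has only affine deformations. This gives the following openness statement. Convergence and minimality are defined in Section 2.

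\begin{thm}\label{rigid}
Let $\La$ be a minimal balanced Delone set, and let $\La_n$ be balanced sets converging to $\La$. Then for large $n$ we have $\La_n=f_n\La$, where the maps $f_n$ are affine and tend to the identity.
\end{thm}

Periodic sets are minimal. Hence Theorems \ref{main} and \ref{rigid}, with compactness, give:

\begin{cor}
For fixed $d$, $\delta$ and $L$ there are only finitely many balanced Delone sets up to affine equivalence.
\end{cor}

Theorem \ref{rigid} is proved in Sections 3 and 4. In Section 5 it supplies many affine symmetries, and we apply the moment identities once more, to the Galois conjugates of $\La$. Section 6 deals with the two conjectures.

\section{Preliminaries}

We write $\La_n\to\La$ when the counting measures converge weakly. A limit of balanced sets is balanced, as one sees by summing \eqref{bal} over a thin annulus. Delone sets with given $\delta$ and $L$ form a compact space. The \emph{hull} $X(\La)$ of a Delone set is the closure of the family of its translates. We call $\La$ \emph{minimal} if $\La\in X(\Gamma)$ for all $\Gamma\in X(\La)$. We use two standard facts of topological dynamics. Every hull contains a minimal set. If $\La$ is minimal and $O$ is a neighbourhood of $\La$, then $\{v:\La-v\in O\}$ is relatively dense.

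\begin{prop}\label{delone}
A separated balanced set that affinely spans $\RR^d$ is relatively dense.
\end{prop}

\begin{proof}
Set $G(y,R)=R^{-d}\sum_{z\in\La}e^{-|z-y|^2/R^2}$. Its gradient and Hessian in $y$ play the roles of $b$ and $Q-I$ in \cite{PTT}. We have
\[
\nabla G=0\ \text{ on }\La,\qquad R\,\partial_RG=\tfrac12R^2\Delta G .
\]
Moreover $|\nabla^kG(y',R)|\le CR^{-k}G(y,2R)$ for $k\le3$ and $|y'-y|\le R$, and $G\le C$ for $R\ge\delta$.

Call $y\in\La$ \emph{$\rho$-spanning} if for each unit vector $e$ there is $x\in\La\cap B(y,\rho)$ with $|\ip{x-y}{e}|\ge1/\rho$. For such $y$ and $R\ge\rho$, expanding $0=\nabla G(x,R)-\nabla G(y,R)$ gives $|\nabla^2G(y,R)|\le C\rho^3R^{-3}G(y,2R)$. Take the trace and integrate in $R$. We find that $\theta=\lim_{R\to\infty}G(y,R)$ exists and
\begin{equation}\label{theta}
|G(y,R)-\theta|\le C\rho^3R^{-1}\sup_{R'\ge R}G(y,R').
\end{equation}
Each point of $\La$ is $\rho$-spanning for some $\rho$. Since $|\nabla G|\le C/R$, the limit $\theta$ is the same for all $y\in\RR^d$. It is positive, because otherwise \eqref{theta} would force the supremum to vanish for large $R$.

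Suppose that $\dist(y_n,\La)\to\infty$. By continuity there are $R_n\to\infty$ with $G(y_n,R_n)=\theta/2$. Along a subsequence, the measures $R_n^{-d}\sum_z\delta_{(z-y_n)/R_n}$ converge to a measure $\nu$ with bounded density. The functions $G(y_n+R_nu,R_n)$ converge locally uniformly, with their derivatives, to $H(u)=\int e^{-|u-w|^2}d\nu(w)$. As $H(0)=\theta/2$, we have $\nu\ne0$. The analytic field $\nabla H$ vanishes on the support of $\nu$, which has positive volume. So $H\equiv\theta/2$.

Because $\nu\neq0$, there are $c,K>0$ such that, for each fixed $\rho_0$ and large $n$, some ball of radius $\rho_0$ inside $B(y_n,KR_n)$ contains at least $c\rho_0^d$ points of $\La$. Fix $\rho_0$ so large that these points cannot lie in a slab of width $2$. Any one of them, say $y_n'$, is then $2\rho_0$-spanning. Now \eqref{theta} gives $G(y_n',R_n)\to\theta$, whereas $H\equiv\theta/2$ gives the limit $\theta/2$. This is a contradiction.
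\end{proof}

The \emph{spectrum} of a function is the support of its Fourier transform. The next lemma is a standard sampling estimate.

\begin{lem}\label{sampling}
Let $\La$ be relatively dense and $N\ge0$. There is $k_N>0$ with the following property. If $F=O((1+|x|)^N)$ has spectrum in $B(0,k_N)$ and vanishes on $\La$, then $F=0$. In particular no nonzero polynomial vanishes on $\La$.
\end{lem}

\begin{proof}
Let $F$ have spectrum in $B(0,k)$, and put $w=(1+k|x|)^N$. Writing $F$ as its convolution with a dilated Schwartz function, we get $\|\nabla F/w\|_\infty\le C_Nk\|F/w\|_\infty$. If $F=0$ on $\La$, then $\|F/w\|_\infty\le C_NkL(1+kL)^N\|F/w\|_\infty$. For small $k$ this forces $F=0$.
\end{proof}

\begin{lem}\label{gap}
Let $\La$ be a balanced Delone set. There are $\kappa,\vartheta>0$ such that $\sum_{z\in\La}\psi(z)=\vartheta\int\psi$ for every Schwartz function $\psi$ with spectrum in $B(0,\kappa)$.
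\end{lem}

\begin{proof}
Let $\kappa=k_0/2$. Let $\chi$ be a radial Schwartz function with spectrum in $B(0,k_0)$ and $\widehat\chi=1$ on $B(0,\kappa)$. By \eqref{bal}, the bounded field $\nabla\sum_z\chi(\cdot-z)$ vanishes on $\La$. By Lemma \ref{sampling}, $\sum_z\chi(\cdot-z)$ is a constant $\vartheta$. The formula follows from $\psi=\psi*\chi$. Testing it with some $\psi\ge0$ that does not vanish on $\La$ gives $\vartheta>0$.
\end{proof}

\section{Control on the deformations of $\La$}

In this section $\La$ is a balanced Delone set. A deformation may split a sphere into several spheres, so we need the following notion.

\begin{defn}
A \emph{shell system} assigns to each $x\in\La$ a partition of $\La\setminus\{x\}$ into \emph{classes}. Each class must lie on a sphere centred at $x$ and have centroid $x$. A map $h$ on $\La$ is \emph{harmonic} if $\sum_{z\in S}(h(z)-h(x))=0$ for each $x$ and each class $S$ at $x$. A function $\sigma(x,z)$ is \emph{radial} if $\sigma(x,\cdot)$ is constant on each class at $x$.
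\end{defn}

Fix a shell system. The key moment computation is the following. Subscripts on $h$ denote partial derivatives, and repeated indices are summed.

\begin{prop}\label{moment}
Let $h:\La\to\RR^M$ be harmonic, with polynomial growth. Let $B$ be a symmetric bilinear form on $\RR^M$, not necessarily definite, such that
\[
\sigma(x,z)=B\big(h(z)-h(x),h(z)-h(x)\big)
\]
is radial. Then $h$ is the restriction of a polynomial map, and the functions $g_{ij}=B(h_i,h_j)$ are constant.
\end{prop}

\begin{proof}
Let $\psi$ be a radial Schwartz function with $\int\psi=1$ and small spectrum. Put $F_\psi=\vartheta^{-1}\sum_zh(z)\psi(\cdot-z)$. By harmonicity and Lemma \ref{gap}, $F_\psi=h$ on $\La$. By Lemma \ref{sampling}, $F_\psi$ does not depend on $\psi$. Its spectrum therefore lies in $\{0\}$, so it is a polynomial. We call it $h$ too, and extend $\sigma$ by the same formula.

For $x\in\La$ and $k\ge0$, summing class by class gives
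\[
\sum_z\sigma(x,z)^k\psi(z-x)\,(z-x)=0,\qquad
\sum_z\sigma(x,z)^k\psi(z-x)\,(h(z)-h(x))=0 .
\]
By Lemma \ref{gap} we may replace these sums by integrals in $v=z-x$. Take $\psi\ge0$ and dilate it. We see that each homogeneous part, in $v$, of the polynomials
\[
\sigma(x,x+v)^k\,v\qquad\text{and}\qquad \sigma(x,x+v)^k\,(h(x+v)-h(x))
\]
has mean zero on the unit sphere. These means are polynomials in $x$, so they vanish for all $x\in\RR^d$.

Write $\Gamma_{ijl}=B(h_{ij},h_l)$, $q(v)=g_{ij}v_iv_j$ and $c(v)=\Gamma_{ijl}v_iv_jv_l$. Then $\sigma(x,x+v)=q(v)+c(v)+O(|v|^4)$. The parts of degree $2k+2$ give
\begin{equation}\label{two}
\int_{S^{d-1}}q^{k-1}c\,v=0\quad(k\ge1),\qquad
\int_{S^{d-1}}q^k\,h_{ij}v_iv_j=0\quad(k\ge0),
\end{equation}
where the first identity was used to simplify the second.

The mean of a monomial in $v$ is proportional to the sum over all pairings of its indices. So the second identity, for $k=0,1$, gives $\Delta h=0$ and $g_{ij}h_{ij}=0$. Hence $g_{ij}\Gamma_{ijl}=0$. Let $T$ be the symmetric tensor of $c$, so that $3T_{ijl}=\Gamma_{ijl}+\partial_lg_{ij}$. The first identity for $k=1$ says that $T$ is trace free. For $k=2$ it then reduces to $g_{ij}T_{ijl}=0$. Therefore $g_{ij}\partial_lg_{ij}=0$, that is, $\sum g_{ij}^2$ is constant. The real polynomials $g_{ij}$ are thus bounded, hence constant.
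\end{proof}

The next lemma lets us control a deformation at $z$ by its values closer to the origin.

\begin{lem}\label{inward}
There is $R_1$, depending only on $d$ and $L$, with the following property. For each $z\in\La$ with $|z|\ge R_1$ there are points $x_i,z_i\in\La$ $(1\le i\le d)$ of norm at most $0.85|z|$ such that $z_i$ and $z$ are in the same class at $x_i$. Moreover the vectors $(z-x_i)/|z|$ form a basis whose inverse matrix is bounded by a dimensional constant.
\end{lem}

\begin{proof}
Take an orthonormal basis with $e_1=z/|z|$. Choose $x_1$ within $L$ of $z/2$, and for $i\ge2$ choose $x_i$ within $L$ of $z/2+|z|e_i/20$. For large $|z|$ the basis property holds, and $|x_i|,|z-x_i|\le0.6|z|$. The class of $z$ at $x_i$ has centroid $x_i$, so it contains a point $z_i$ with $\ip{z_i-x_i}{x_i}\le0$. Then $|z_i|^2\le|z-x_i|^2+|x_i|^2\le0.72|z|^2$.
\end{proof}

\begin{cor}\label{jacobi}
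If $\varphi:\La\to\RR^d$ is harmonic and $\ip{z-x}{\varphi(z)-\varphi(x)}$ is radial, then $\varphi$ is affine.
\end{cor}

\begin{proof}
Let $M(R)$ be the maximum of $|\varphi|$ on $\La\cap\overline B(0,R)$. The equations
\[
\ip{z-x_i}{\varphi(z)-\varphi(x_i)}=\ip{z_i-x_i}{\varphi(z_i)-\varphi(x_i)}
\]
give $M(R)\le CM(0.85R)$ for large $R$. So $\varphi$ has polynomial growth. Apply Proposition \ref{moment} to $h(x)=(x,\varphi(x))$, with the form defined by $B((a,b),(a,b))=\ip ab$. It shows that $\varphi$ is a polynomial and that the symmetric part $g$ of $D\varphi$ is constant. Then $\partial_i\partial_j\varphi^l=\partial_ig_{jl}+\partial_jg_{il}-\partial_lg_{ij}=0$.
\end{proof}

\begin{prop}\label{local}
Let $\La_n$ be balanced sets with $\La_n\to\La$. Along a subsequence there are affine maps $f_n\to\mathrm{id}$ and radii $R_n\to\infty$ such that $f_n\La$ is balanced and coincides with $\La_n$ in $B(0,R_n)$.
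\end{prop}

\begin{proof}
For $z\in\La$ and large $n$, let $X_n(z)$ be the point of $\La_n$ near $z$. On a fixed ball, for large $n$, all points of $\La_n$ are of this form. Pass to a diagonal subsequence along which each relation
\begin{equation}\label{rel}
|X_n(z)-X_n(x)|=|X_n(z')-X_n(x)|
\end{equation}
is eventually true or eventually false. Put $z$ and $z'$ in the same class at $x$ when it is eventually true. For large $n$, $X_n$ maps a given class onto the intersection of $\La_n$ with a sphere centred at $X_n(x)$, so the image has centroid $X_n(x)$. Letting $n\to\infty$, we see that these classes form a shell system on $\La$.

Let $\mathcal Q$ be the vector space of quadratic forms $q$ such that $q(z-x)$ is radial. It is defined by finitely many of the equations $q(z-x)=q(z'-x)$. Choose $R_0\ge R_1$ so that $\La_0=\La\cap B(0,R_0)$ spans $\RR^d$ and contains all the points involved in those equations. Let
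\[
\ve_n=\min_{f\text{ affine}}\ \max_{\La_0}|X_n-f| ,
\]
and let $f_n$ be a minimizer, with linear part $A_n$. Then $f_n\to\mathrm{id}$. By \eqref{rel}, the form $|A_nv|^2$ is within $C\ve_n$ of $\mathcal Q$. After changing $A_n$ by $O(\ve_n)$ we may assume that it belongs to $\mathcal Q$. Then $f_n\La$ is balanced, because $f_n$ maps each class at $x$ into a sphere centred at $f_n(x)$. Also $u_n=X_n-f_n$ satisfies $|u_n|\le C\ve_n$ on $\La_0$.

On each fixed class at $x$, for large $n$, the quantity
\begin{multline}\label{strain}
|X_n(z)-X_n(x)|^2-|A_n(z-x)|^2\\
=\ip{X_n(z)-X_n(x)+A_n(z-x)}{u_n(z)-u_n(x)}
\end{multline}
is constant. The first vector on the right tends to $2(z-x)$. By Lemma \ref{inward} and induction on $|z|$, we obtain $|u_n(z)|\le C(z)\ve_n$ for $n\ge n(z)$.

Suppose that $\ve_n>0$ for infinitely many $n$. Then a subsequence of $u_n/\ve_n$ converges pointwise to some $\varphi$. This map is harmonic, and $\ip{z-x}{\varphi(z)-\varphi(x)}$ is radial by \eqref{strain}. But on $\La_0$ its distance from the affine maps is $1$, which contradicts Corollary \ref{jacobi}. Thus $\ve_n=0$ for large $n$, and $u_n(z)=0$ for $n\ge n(z)$. The proposition follows.
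\end{proof}

\section{On the continuation of balanced sets}

We now show that agreement on a large ball forces equality. Nearest points are used in a similar way for spherical means in \cite{AQ}. The passage from balls to half-spaces is borrowed from \cite{BL}.

\begin{lem}\label{twice}
Let $\La,\La'$ be balanced sets that coincide in $B(0,\rho)$, and let $D$ be their symmetric difference. Let $x\in\La$ and $s=\rho-|x|$. Assume that $0<s\le\rho/10$ and that $r=\dist(x,D)\le3s/2$. Then $\La\setminus\La'$ has at least two points at distance $r$ from $x$.
\end{lem}

\begin{proof}
Let $z\in D$ with $|z-x|=r$. Since $|z|\ge\rho$, the cosine of the angle between $z-x$ and $x$ is at least $s/r-r/(2|x|)>1/2$. Let $k$ and $k'$ be the numbers of such points in $\La\setminus\La'$ and in $\La'\setminus\La$. By \eqref{bal}, the two sums of the vectors $z-x$ are equal. Projecting them on $x$ gives $k'/2<k$ and $k/2<k'$. So $k\ge1$. If $k=1$, then $k'=1$ and the two points coincide, which is impossible.
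\end{proof}

The second lemma makes no use of \eqref{bal}.

\begin{lem}\label{half}
Let $\La$ be a minimal Delone set, $\Gamma\in X(\La)$, and $e$ a unit vector. Let $A\subset\Gamma\cap\{\ip ze\ge0\}$ meet $e^\perp$. Then some $x\in\Gamma$ with $|x|<-\frac32\ip xe$ has only one nearest point in $A$.
\end{lem}

\begin{proof}
For a subspace $F$, let $\pi$ be the orthogonal projection on $E=F^\perp$. Let $\mathcal L_F$ be the closure of the set of pairs $(\La-v,\La-v-t)$ with $v\in\RR^d$ and $t\in F$. Call $(F,\Gamma,\Gamma',A)$ \emph{tied} if
\begin{itemize}
\item $(\Gamma,\Gamma')\in\mathcal L_F$ and $\emptyset\neq A\subset\Gamma\cap E$;
\item for each $x\in\Gamma'$, the point $\pi x$ has at least two nearest points in $A$.
\end{itemize}

\emph{Descent.} Suppose that $(\Gamma,\Gamma')\in\mathcal L_F$, that $e\in E$ is a unit vector, and that $A\subset\Gamma\cap E\cap\{\ip ze\ge0\}$ meets $e^\perp$. Suppose also that the second condition holds when $|\pi x|<-\frac32\ip xe$. Let $\Gamma''$ be a limit of $\Gamma'+T_je$ with $T_j\to\infty$. We claim that $(F+\RR e,\Gamma,\Gamma'',A\cap e^\perp)$ is tied.

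The first condition is clear. For the second, write $x\in\Gamma''$ as $\lim(x_j+T_je)$ with $x_j\in\Gamma'$. Then $\pi x_j=p_j-\tau_je$, where $\tau_j\to\infty$ and $p_j$ tends to the projection $p$ of $x$ on $E\cap e^\perp$. The points of $A$ nearest to $\pi x_j$ minimize $|z-p_j|^2+2\tau_j\ip ze$. Comparison with a fixed point of $A\cap e^\perp$ shows that they stay bounded and that $\ip ze\to0$. As $A$ is discrete, they lie in $e^\perp$ for large $j$. In the limit we get two points of $A\cap e^\perp$ nearest to $p$. This proves the claim.

Assume that the lemma fails. Descent with $F=\{0\}$ shows that tied quadruples exist. Take one with $\dim E$ as small as possible. Since $A$ has two points, $E\ne\{0\}$.

We claim that $A$ is relatively dense in $E$. Otherwise there are $p_n\in E$ with nearest points $a_n\in A$ such that $|a_n-p_n|\to\infty$. Translate $\Gamma$, $\Gamma'$ and $A$ by $-a_n$ and pass to a limit. By separation the limit is still tied. Its set $A$ contains $0$ and lies in $\{\ip ze\ge0\}$, where $e=\lim(a_n-p_n)/|a_n-p_n|$. Descent then lowers $\dim E$, a contradiction. So each point of $E$ is within some distance $K$ of $A$.

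For $S\subset\RR^d$ and $p\in E$, let $a(S,p)$ be the volume in $E$ of
\[
\{q\in E:\ |q-p|<K+\delta,\ \dist(q,\pi S)<\delta/4\},
\]
and let $a^*=\sup_pa(\La,p)$. By Fatou's lemma, $a(S,p)$ is lower semicontinuous in $S$. Translations along $F$ do not change $\pi S$, so $(\Gamma,\Gamma')\in\mathcal L_F$ gives $a(\Gamma\cup\Gamma',p)\le a^*$ for all $p$. By minimality $\La\in X(\Gamma')$, so $\sup_pa(\Gamma',p)\ge a^*$.

On the other hand, each point of $\pi\Gamma'$ has two nearest points in $A$, and so it is at distance at least $\delta/2$ from $A$. Therefore $a(\Gamma\cup\Gamma',p)$ exceeds $a(\Gamma',p)$ by at least the volume of a ball of radius $\delta/4$ in $E$, for every $p$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{rigid}]
We may apply Proposition \ref{local} to any subsequence. So it suffices to show that $\La_n=f_n\La$ for large $n$, with $f_n$ as in that proposition. If not, then along a subsequence the symmetric difference has a point $y_n$ of least norm, and $|y_n|\to\infty$. We may assume that
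\[
y_n/|y_n|\to e,\qquad f_n\La-y_n\to\Gamma\in X(\La),\qquad (f_n\La\setminus\La_n)-y_n\to A .
\]
Here $A\subset\Gamma\cap\{\ip ze\ge0\}$, and a priori $A$ may be empty.

Let $x\in\Gamma$ with $|x|<-\frac32\ip xe$, and write $x=\lim(x_n-y_n)$ with $x_n\in f_n\La$. Since $|y_n|-|x_n|\to-\ip xe$ and $|x_n-y_n|\to|x|$, Lemma \ref{twice} applies to $x_n$ for large $n$. In the limit, $\dist(x,A)\le|x|$, and this distance is attained at least twice.

Now let $x$ tend to infinity within distance $L$ of the ray $\{-Te:T>0\}$. The inequality $|z-x|\le|x|$ shows that the nearest points $z\in A$ stay bounded and that $\ip ze\to0$. So $A$ meets $e^\perp$. This contradicts Lemma \ref{half}.
\end{proof}

\section{On the periodicity of separated balanced sets}

We recall two classical facts.
\begin{itemize}
\item[(Z)] Every Lie group has a neighbourhood $U$ of the identity such that, for each discrete subgroup $G$, the set $G\cap U$ lies in a connected nilpotent Lie subgroup \cite[Theorem 8.16]{Ra}.
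\item[(F)] If a nilpotent Lie algebra $\mathfrak n$ acts on a finite dimensional space, the space splits into invariant subspaces $W_0\oplus W_1$. The action on $W_0$ is strictly triangular in some basis, and $\mathfrak nW_1=W_1$ \cite[Chapter II]{Ja}.
\end{itemize}
The use of (Z) below follows the usual proof of Bieberbach's theorem. The use of field automorphisms is familiar from proofs of arithmeticity.

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{delone}, $\La$ is Delone. Its hull contains a minimal set, and by Theorem \ref{rigid} $\La$ is an affine image of that set. So we may assume that $\La$ is minimal.

\emph{Step 1: affine symmetries.} The affine maps $\gamma$ with $\gamma\La=\La$ form a discrete group. Let $\mathcal A_\ve$ be the set of those with $\|D\gamma-I\|<\ve$. By Theorem \ref{rigid}, if $\La-v$ is close enough to $\La$, then $\La-v=f\La$ with $f$ near the identity, and so $f+v\in\mathcal A_\ve$. By minimality, $\{\gamma(0):\gamma\in\mathcal A_\ve\}$ is relatively dense for every $\ve>0$.

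Conjugation by a dilation shrinks translation parts and leaves linear parts unchanged. So (Z) gives $\ve_0\in(0,1/2)$ such that each finite subset of $\mathcal A_{\ve_0}$ lies in a connected nilpotent group. Put $\ve=\ve_0/4$, and let $L_1$ bound the distance to $\{\gamma(0):\gamma\in\mathcal A_\ve\}$. The set
\[
\Sigma=\{\gamma\in\mathcal A_{\ve_0}:|\gamma(0)|\le6L_1\}
\]
is finite. Given $\gamma\in\mathcal A_\ve$, follow the segment from $0$ to $\gamma(0)$. This gives $\mathrm{id}=\gamma_0,\dots,\gamma_k=\gamma$ in $\mathcal A_\ve$ with $|\gamma_{i+1}(0)-\gamma_i(0)|\le3L_1$ and $k\le|\gamma(0)|/L_1+1$. Each $\gamma_i^{-1}\gamma_{i+1}$ is in $\Sigma$. Consequently:
\begin{equation}\label{words}
\begin{gathered}
\text{each $z\in\La$ is the image of a point of $\La\cap B(0,2L_1)$}\\
\text{under a product of $O(1+|z|)$ elements of $\Sigma$.}
\end{gathered}
\end{equation}

\emph{Step 2: unipotency.} Let $N$ be a connected nilpotent group containing $\Sigma$, and hence $\mathcal A_\ve$. Let it act linearly on $\RR^{d+1}$, with $\RR^d$ identified with $\RR^d\times\{1\}$, and apply (F). The Lie algebra maps $\RR^{d+1}$ into $\RR^d\times\{0\}$, so this hyperplane contains $W_1$. Hence $W_0$ meets $\RR^d\times\{1\}$ in a nonempty $N$-invariant affine subspace $P$. Fix $p\in P$. For $\gamma\in\mathcal A_\ve$, the point $\gamma(0)=\gamma(p)-D\gamma\,p$ is within $2|p|$ of $P$. These points are relatively dense, so $P=\RR^d$ and $W_1=0$. Thus the elements of $\Sigma$ are simultaneously unitriangular in some basis of $\RR^{d+1}$.

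\emph{Step 3: rationality.} Let $\alpha$ be a field automorphism of $\CC$. Define $h:\La\to\CC^d$ by applying $\alpha$ to each coordinate. The matrices $\alpha(\gamma)$, $\gamma\in\Sigma$, are again simultaneously unitriangular, so a product of $k$ of them has norm $O(k^d)$. By \eqref{words}, $h$ has polynomial growth.

Use the shell system whose classes are the full spheres. Applying $\alpha$ to \eqref{bal} shows that $h$ is harmonic. With $w\cdot w'=\sum w_jw_j'$, the function
\[
(h(z)-h(x))\cdot(h(z)-h(x))=\alpha(|z-x|^2)
\]
is radial. Apply Proposition \ref{moment} to the real and imaginary parts of this form. We find that $h$ is a polynomial map and that the products $h_i\cdot h_j$ are constant. It follows that $h_{ij}\cdot h_l=0$ for all $i,j,l$.

The Jacobian of $h$ is not identically zero. Otherwise a nonzero polynomial would vanish on $h(\La)$, and its conjugate by $\alpha^{-1}$ would vanish on $\La$, contrary to Lemma \ref{sampling}. Hence $h_{ij}=0$, and $h$ is affine.

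Choose an affine basis $x_0,\dots,x_d$ in $\La$, and write $z\in\La$ as $\sum c_ix_i$ with $\sum c_i=1$. Then $h(z)$ equals both $\sum c_ih(x_i)$ and $\sum\alpha(c_i)h(x_i)$. The points $h(x_i)$ are affinely independent over $\CC$, so $\alpha(c_i)=c_i$. This holds for all $\alpha$, and therefore $c_i\in\QQ$.

\emph{Step 4: conclusion.} In the coordinates given by this basis, $\La\subset\QQ^d$ and the elements of $\Sigma$ are rational matrices. They are simultaneously unitriangular over $\QQ$. Each entry of a product of such triangular matrices is a sum of products of at most $d$ entries of the factors. So the denominators are bounded, and by \eqref{words} $\La$ lies in a translate of a lattice.

If $\ve'$ is small and $\gamma\in\mathcal A_{\ve'}$, then $D\gamma(x_i-x_0)$ is a lattice vector close to $x_i-x_0$. Hence $D\gamma=I$. By Step 1, the periods of $\La$ are relatively dense. They form a lattice of rank $d$, and $\La$ is a finite union of its translates.
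\end{proof}

\section{On the conjectures of Cohn, Elkies, Kumar and Sch\"urmann}

\begin{proof}[Proof of Theorem \ref{plane}]
A balanced subset of a line is a point or an arithmetic progression. So let $\La$ be non-collinear. By Theorem \ref{pw}, it suffices to show that $\La$ is periodic.

For $y\in\La$, let $r(y)$ be the least $r$ such that $\La\cap\overline B(y,r)$ is not collinear. For each $n$ there is $x\in\La$ with $r(y)\ge r(x)/2$ on $\La\cap B(x,nr(x))$. Indeed, otherwise repeated halving would produce infinitely many points of $\La$ in a bounded set. Put $\La_n=(\La-x)/r(x)$. Then $\La_n\cap\overline B(0,1)$ is not collinear, and
\begin{equation}\label{col}
\La_n\cap B(y,1/2)\ \text{ is collinear for all }y\in\La_n\cap B(0,n).
\end{equation}
Let $\eta>0$ be a small absolute constant.

\emph{Case 1: for infinitely many $n$, no point of $\La_n\cap B(0,\sqrt n)$ has a neighbour within distance $\eta$.} A subsequence converges to a separated balanced set. Suppose the limit is collinear, hence a progression. By \eqref{bal}, consecutive triples of the approximating points are then exact progressions. This makes $\La_n\cap\overline B(0,1)$ collinear, which it is not. So the limit is periodic by Theorem \ref{main}, and $\La$ is periodic by Theorem \ref{rigid}.

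\emph{Case 2: for some large $n$, a point $y\in\La_n\cap B(0,\sqrt n)$ has a neighbour within distance $\eta$.} We write $\La$ for $\La_n$ and work inside $B(0,n/2)$. Suppose a point has a nearest neighbour at distance less than $1/2$. By \eqref{col} and \eqref{bal}, it lies in a progression contained in $\La$ that crosses the ball, and no other point of $\La$ is closer than $1/2$ to that progression. We call such a progression a \emph{row}.

Let $\ell_0$ be a row with horizontal step $w$, where $\delta=|w|\le2\eta$. For $x\in\ell_0$ put $f(x)=\dist(x,\La\setminus\ell_0)\ge1/2$, and assume that $f(x)\le2\sqrt n$. This holds for the row through $y$ at $x=y$. The points of $\La\setminus\ell_0$ on a circle about $x$ have centroid $x$. Hence $f(x\pm w)^2\le f(x)^2+\delta^2$.

Let $z=x+(t,s)\in\La\setminus\ell_0$ satisfy $|z-x|^2\le f(x)^2+K\delta^2$. Comparing with the point of $\ell_0$ nearest to $z$, we get $s^2\ge f(x)^2-|t|\delta-\frac34\delta^2$. Therefore
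\begin{equation}\label{cluster}
t^2\le(K+\tfrac34)\delta^2+|t|\delta,\qquad \big||s|-f(x)\big|\le C_K\delta^2/f(x).
\end{equation}
Take $K=0$. Then $x$ has nearest points both above and below it, and they have $|t|\le3\delta/2$. The upper ones for $x$ and for $x+4w$ are distinct and within $8\delta$ of each other. So they lie in a row $\ell_1$, with step $|w_1|\le8\delta$ and slope $O(\delta/f(x))$. In the same way we find a row $\ell_{-1}$ below, with step $w_{-1}$.

Fix a large absolute $K$, and then take $\eta$ small. By \eqref{cluster}, a circle about $x$ of squared radius at most $f(x)^2+K\delta^2$ meets $\La\setminus\ell_0$ only in $\ell_{\pm1}$, near $x\pm(0,f(x))$. It meets each of these rows at most twice. By \eqref{bal} it meets both equally often, and the intersection consists of antipodal pairs. Thus the reflections in $x$ and in $x+w$ map two consecutive points of $\ell_1$ into $\ell_{-1}$, and conversely. It follows that $w_1=\pm w_{-1}$ and $2w\in\ZZ w_1$. So $\ell_{\pm1}$ are horizontal, at heights $\pm h$, and each is the reflection of the other in any point of $\ell_0$. Applying this along $\ell_0$, we see that the strips between the three rows are empty.

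Start from the row through $y$, for which $\delta\le\eta$ and $h\le\sqrt n+2$, and iterate upward and downward. The steps alternate between $\delta$ and $|w_1|$, and $\delta/2\le|w_1|\le2\delta$. We conclude that in $B(y,n/10)$ the set $\La$ coincides with a periodic union $\La^*$ of horizontal progressions at mutual distance $h$. The set $\La^*$ is symmetric about each of its points, so it is balanced. It has the periods $2w$ and $2u$, where $u$ joins $y$ to a point of $\ell_1$.

It remains to prove that $\La=\La^*$. Normalize so that $y=0$ and $h=1$, keeping the names $\delta,w,u$. If the sets differ, the distance $\rho$ from $0$ to their symmetric difference is as large as we like. Let $A=\La^*\setminus\La$. Apply Lemma \ref{twice} to a point of $\La^*$ at depth about $10$ below a nearest point of disagreement. This gives $R=\dist(0,A)\le\rho+2$. Let $z=Re\in A$ realize this distance.

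Consider a point $x=z-te+v\in\La^*$, with $v\perp e$, $|v|<1/3$ and $19\le t\le10^5$. By Lemma \ref{twice} there is $z+p\in A$, $p\ne0$, at least as close to $x$ as $z$ is. Since $|z+p|\ge R$, we have $\ip pe\ge-|p|^2/(2R)$. Hence $|p|^2(1-t/R)\le2\ip pv$, and $|p|\le3|v|$. Let $\phi$ be the angle between $e$ and the rows.

If $\sin\phi\le1/100$, take $x$ in the row of $z$, at distance between $20$ and $21$ from $z$. Then $|p|<1$, so $z+p$ lies in that row, between $x$ and $z$. But then $|z+p|<R$, a contradiction.

If $\sin\phi>1/100$, choose for $k=0,20,\dots,400$ a vector of $2ku+2\ZZ w$ whose component normal to $e$ is at most $\delta$ in size. Two of these $21$ components differ by at most $\delta/10$. The difference of the two vectors is a period with vertical component between $40$ and $800$ in size. It provides a point $x$ as above with $|v|\le\delta/10$. Then $0<|p|<\delta/2$, which is impossible in $\La^*$.
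\end{proof}

Our example lifts an equidistant code to Euclidean space by the familiar Construction A \cite{CS}.

\begin{proof}[Proof of Theorem \ref{example}]
Let $M_0$ be a perfect matching of $\{0,\dots,5\}$. Exactly eight perfect matchings share no pair with $M_0$. Index the coordinates of $\RR^{10}$ by these eight and by two copies of $M_0$. Each pair of points belongs to exactly two of the ten matchings. In each matching, label the three pairs by the elements of $\ZZ/3$, giving the label $0$ to the pair containing the point $0$. Reading off the labels of each point gives words $c_0=0,c_1,\dots,c_5\in(\ZZ/3)^{10}$. Any two of them differ in exactly eight coordinates, and each coordinate takes each value twice. Let $\La$ be the set of points of $\ZZ^{10}$ that reduce to one of these words.

\emph{$\La$ is balanced.} Let $x\in\La$ reduce to $c_p$. Then $\La-x$ is the union of $3\ZZ^{10}$ and five cosets $u_q+3\ZZ^{10}$. Here $u_q\in\{0,\pm1\}^{10}$ represents $c_q-c_p$ and has eight nonzero entries. By symmetry under signed permutations, the vectors of length $r$ in such a coset have sum $a(r)u_q$, with $a(r)$ independent of $q$. In each coordinate the five vectors $u_q$ take the values $0,1,1,-1,-1$. So $\sum_qu_q=0$, and \eqref{bal} follows.

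\emph{$\La$ is not group-balanced.} Outside $3\ZZ^{10}$, the squared lengths in $\La$ are congruent to $2$ modulo $3$. So the vectors of length $3$ in $\La$ are the $\pm3e_i$, and the stabilizer $H$ of the origin consists of signed permutations. Each $T\in H$ permutes the six words and fixes $c_0$. The induced permutation of $\{0,\dots,5\}$ permutes the ten matchings, so it preserves the repeated one, $M_0$.

Let $M$ be one of the other eight, and suppose that $Te_M=\pm e_M$. The permutation then preserves both $M$ and $M_0$, which are the alternate sides of a hexagon, and it fixes a vertex. So it is the identity. Then $T$ fixes all six words, and the sign is $+$. It follows that $\sum_{T\in H}Te_M$ is a nonzero vector fixed by $H$.

For $d>10$, take $\La\times(t\ZZ)^{d-10}$ with $t^2$ irrational. A product of balanced sets is balanced. The stabilizer of the origin preserves the set of vectors of rational squared length, which is $\La\times\{0\}$. So it fixes the vector found above.
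\end{proof}

\end{document}
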